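# Fundamental limits of upstream transmission in continuous-variable quantum key distribution access networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An upstream quantum access network joins many end-users to one receiver through a passive combiner. We bound its total secret key rate over all protocols with two-way public communication, when each key is secret from the eavesdropper and from the other users. If the transmittances of the $N$ users sum to $\eta$ and the largest is $\eta_N$, the capacity of the pure-loss network lies between $-\log_2(1-\eta_N)$ and $\log_2[1+\eta_N/(1-\eta)]$ bits per optical mode. The ratio of these values tends to one at high loss. For a balanced splitter both are of order $1/N$, whereas the cut-set bound and the downstream capacity do not decrease with $N$. We also give a protocol in which users with unequal losses transmit simultaneously and beat time division. For widely separated losses it asymptotically attains our bounds on the whole rate region.

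---

Quantum key distribution (QKD) provides keys that remain secret against an eavesdropper with a quantum computer [1]. Continuous-variable (CV) QKD [2], and in particular the GG02 protocol [3], does so with ordinary coherent optics. For a single link the best possible rate is known. A pure-loss channel of transmittance $t$ has secret key capacity

$$C(t)=-\log(1-t)$$

bits per mode, which can be attained by distilling maximally entangled pairs (ebits) [4,5]. All logarithms are base 2.

An access network connects many optical network units (ONUs) to one optical line terminal (OLT) through an optical distribution network (ODN). In the upstream direction the ONUs transmit and share the receiver at the OLT [6]. Wang *et al.* [7] realized such a network with CV-QKD and time division multiplexing (TDM). They reported 390 kbps for two ONUs and estimated the network capacity for up to eight. Because the loss of a beam splitter (BS) grows with its split ratio, they used dense wavelength division multiplexing (DWDM) for the larger network. Later work introduced round-trip frequency multiplexing [8] and larger downstream networks [9,10]. Each of these studies evaluates particular protocols, so none decides whether a better upstream protocol could avoid the splitting loss.

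Downstream, this loss can be avoided. Takeoka, Seshadreesan and Wilde [11] showed that a pure-loss network whose transmittances sum to $\eta$ has total key capacity $C(\eta)$ for any number $N$ of receivers. For the upstream direction, the upper bounds that we know come from cutting the network into two parts [12,13]. They also allow a total of $C(\eta)$, while TDM on a balanced splitter achieves only $C(\eta/N)$. This leaves a gap of order $N$. One cannot close it by assuming that idle ONUs send vacuum, since nonclassical light at the other port of a BS can sustain quantum communication at arbitrarily low transmittance [14,15].

In this paper, we close this gap up to a factor that is bounded independently of $N$ and tends to one at high loss. The bound covers arbitrary input states, quantum memories, joint receivers and adaptive public communication. It shows that the splitting loss is unavoidable upstream, so the two directions of the same splitter differ in capacity by a factor of order $N$. We then show that TDM is nevertheless not optimal when the ONUs have sufficiently different losses, and we find the rate region asymptotically when those losses are widely separated.

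The set-up is as follows. One use of the network is one optical mode arriving at the OLT. ONU $i$ sends a mode $a_i$, and the passive linear ODN delivers

$$b=\sum_{i=1}^N\sqrt{\eta_i}\,a_i+\sqrt{1-\eta}\,v,\qquad \eta=\sum_{i=1}^N\eta_i<1. \tag{1}$$

The transmittances include fiber and splitting loss, and are ordered as $0<\eta_1\le\dots\le\eta_N$. The mode $v$ collects the loss modes and unused ports. It is in the thermal state $\tau_x$ of mean photon number $x=\xi/(1-\eta)$, so $\xi$ noise photons reach the OLT. We call this channel $\mathcal N_\xi$. The pure-loss network is $\mathcal N_0$.

The ONUs and the OLT start uncorrelated and use the network $n$ times. Before, between and after the uses, they may perform arbitrary local operations and finitely many rounds of authenticated public communication with countable alphabets. There is no energy constraint. The eavesdropper Eve holds the environment of the channel and all public messages. At the end, ONU $i$ and the OLT hold keys $K_i$ and $K_i'$ with $d_i=2^{\ell_i}$ values.

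Let $W_i$ denote Eve's systems together with the laboratories of the other ONUs, including everything those ONUs discard. The protocol is *$\varepsilon$-secure* if for every $i$ there is a state $\omega_i$ with

$$\frac12\Big\|\rho_{K_iK_i'W_i}-\frac1{d_i}\sum_{s=1}^{d_i}|ss\rangle\langle ss|\otimes\omega_i\Big\|_1\le\varepsilon. \tag{2}$$

An abort counts as an error. Condition (2) is what one obtains by analyzing each ONU as a separate link and attributing everything else to Eve. Rates $(R_1,\dots,R_N)$ are achievable if $\ell_i/n\to R_i$ and $\varepsilon\to0$ along a sequence of protocols. The network capacity $C_{\rm net}$ is the supremum of $\sum_iR_i$.

We describe protocols in the usual purified form [16]. Each local operation is an isometry whose discarded part stays in its laboratory. Each public message is copied to every laboratory and to Eve, and each party keeps a private copy of its final keys. The final state $|\Psi\rangle$ of the ONU laboratories $A_1,\dots,A_N$, the OLT laboratory $B$ and Eve is then pure. Let $\rho$ be its marginal on $A_1\cdots A_NB$. Once Eve is traced out, the steps between network uses are local operations and classical communication (LOCC). We call a state of the laboratories *$i$-separable* if it is separable between $A_i$ and all the remaining laboratories taken together.

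The upper bound rests on two lemmas. The first says that noise at the level of one ONU's transmittance disentangles every ONU of no larger transmittance, however many there are.

**Lemma 1.** *If a protocol is run over $\mathcal N_\zeta$, its final state is $i$-separable for every $i$ with $\eta_i\le\zeta$.*

*Proof.* A thermal state is a Gaussian mixture of coherent states. Hence $\mathcal N_\zeta$ is $\mathcal N_0$ followed by a random displacement of $b$ by a circular Gaussian amplitude $z$ with $\langle|z|^2\rangle=\zeta$.

Let $\mathcal H_i$ measure $a_i$ by heterodyne detection and prepare the coherent state given by the outcome. As a channel, $\mathcal H_i$ is a random Gaussian displacement of $a_i$ with $\langle|z|^2\rangle=1$ [2]. By Eq. (1), displacing $a_i$ by $z$ displaces $b$ by $\sqrt{\eta_i}\,z$. Variances of independent displacements add, so

$$\mathcal N_\zeta=\mathcal N_{\zeta-\eta_i}\circ\mathcal H_i\qquad(\eta_i\le\zeta). \tag{3}$$

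Each network use can therefore be simulated by LOCC between $A_i$ and the rest. ONU $i$ measures its mode and announces the outcome, and the other side prepares the coherent state and applies $\mathcal N_{\zeta-\eta_i}$. The initial state is a product and all other steps are LOCC, so the final state is $i$-separable. ∎

Separability across each single cut does not imply separability between the OLT and the ONUs taken together. The second lemma shows that the single cuts already control the *sum* of the key lengths. Its first step is the standard privacy test [5,16]. The new step is to apply the tests of different ONUs one after another.

**Lemma 2.** *Consider an $\varepsilon$-secure protocol with $\delta=N\sqrt{2\varepsilon}<1$, and let $1\le k\le N$. There is an operator $0\le T\le I$ on the laboratories such that*

$$\operatorname{Tr}T\rho\ge(1-\delta)^2,\qquad \operatorname{Tr}T\sigma\le2^{-(\ell_1+\dots+\ell_k)} \tag{4}$$

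*for every state $\sigma$ that is $i$-separable for all $i\le k$.*

*Proof.* Fix $i$, and let $S$ be all of $A_iB$ except $K_iK_i'$. We may assume that $B$ contains an idle infinite-dimensional ancilla. In $|\Psi\rangle$, the system $S$ purifies $\rho_{K_iK_i'W_i}$. By Eq. (2) and Uhlmann's theorem, the ideal state in Eq. (2) has a purification $|\Gamma_i\rangle$ with $|\langle\Gamma_i|\Psi\rangle|\ge1-\varepsilon$. Every purification of that ideal state has the form

$$|\Gamma_i\rangle=d_i^{-1/2}\sum_s|ss\rangle\otimes V_s|\omega_i\rangle ,$$

where $|\omega_i\rangle$ is a minimal purification of $\omega_i$ on $S'W_i$ and the $V_s:S'\to S$ are isometries. Define the isometry $J_i$ and the projector $\Pi_i$ by

$$J_i=d_i^{-1/2}\sum_s|ss\rangle\otimes V_s,\qquad \Pi_i=J_iJ_i^\dagger .$$

This projector acts only on $A_iB$. It fixes $|\Gamma_i\rangle$, so

$$\|(I-\Pi_i)\Psi\|^2\le1-(1-\varepsilon)^2\le2\varepsilon. \tag{5}$$

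Now take unit vectors $\alpha=\sum_s|s\rangle_{K_i}\alpha_s$ on $A_i$ and $\beta=\sum_s|s\rangle_{K_i'}\beta_s$ on the remaining laboratories. The Cauchy–Schwarz inequality gives

$$\|J_i^\dagger(\alpha\otimes\beta)\|\le d_i^{-1/2}\sum_s\|\alpha_s\|\,\|\beta_s\|\le d_i^{-1/2}.$$

By linearity and continuity, every unnormalized $i$-separable state $\sigma'$ satisfies

$$\operatorname{Tr}\Pi_i\sigma'\le d_i^{-1}\operatorname{Tr}\sigma'. \tag{6}$$

Put $P_0=I$, $P_i=\Pi_i\cdots\Pi_1$ and $T=P_k^\dagger P_k$. The projectors need not commute. Telescoping gives

$$\Psi-P_k\Psi=\sum_{i=1}^k\Pi_k\cdots\Pi_{i+1}(I-\Pi_i)\Psi .$$

By Eq. (5) this vector has norm at most $\delta$, which proves the first inequality in Eq. (4).

For the second, note that $P_{i-1}$ acts only on $A_1\cdots A_{i-1}B$, which lies on one side of the cut between $A_i$ and the rest. Thus $P_{i-1}\sigma P_{i-1}^\dagger$ is still $i$-separable, and Eq. (6) gives

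$$\operatorname{Tr}P_i\sigma P_i^\dagger\le d_i^{-1}\operatorname{Tr}P_{i-1}\sigma P_{i-1}^\dagger .$$

Multiplying these inequalities for $i=1,\dots,k$ completes the proof. ∎

We now compare the actual network with the noisier one of Lemma 1. Comparison with an entanglement-breaking channel is familiar for a single link [4,17], and the reduction of an adaptive protocol to the state of the environment is taken from Refs. [18,19]. Set

$$x=\frac{\xi}{1-\eta},\qquad y_k=\frac{\max\{\xi,\eta_k\}}{1-\eta}.$$

The relative entropy of the corresponding thermal states is

$$U_k(\xi)=D(\tau_x\|\tau_{y_k})=(1+x)\log\frac{1+y_k}{1+x}+x\log\frac{x}{y_k}. \tag{7}$$

For pure loss we write

$$U_k=U_k(0)=\log\Big(1+\frac{\eta_k}{1-\eta}\Big). \tag{8}$$

**Theorem 1.** *Every $\varepsilon$-secure protocol with $n$ uses of $\mathcal N_\xi$ and $\delta=N\sqrt{2\varepsilon}<1$ satisfies, for $k=1,\dots,N$,*

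$$\sum_{i\le k}\ell_i\le\frac{nU_k(\xi)+1}{(1-\delta)^2}. \tag{9}$$

*If $\xi=0$, it also satisfies*

$$\sum_{i\le k}\ell_i\le nU_k+2\log\frac1{1-\delta}. \tag{10}$$

*In particular, all achievable rates obey $R_1+\dots+R_k\le U_k(\xi)$.*

*Proof.* The networks $\mathcal N_\zeta$ differ only in the state of $v$. The whole adaptive protocol is therefore one fixed channel $\Lambda$ from the $n$ modes $v$ to the final laboratories, and $\rho=\Lambda(\tau_x^{\otimes n})$.

Let $\sigma=\Lambda(\tau_{y_k}^{\otimes n})$. This is the output of the same protocol over $\mathcal N_\zeta$ with $\zeta=\max\{\xi,\eta_k\}$. By Lemma 1 it is $i$-separable for all $i\le k$. Write $L=\sum_{i\le k}\ell_i$. Lemma 2 gives

$$p=\operatorname{Tr}T\rho\ge(1-\delta)^2,\qquad q=\operatorname{Tr}T\sigma\le2^{-L}.$$

Apply data processing to $\Lambda$ followed by the measurement $\{T,I-T\}$. With $h\le1$ the binary entropy,

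$$nD(\tau_x\|\tau_{y_k})\ge p\log\frac1q-h(p)\ge(1-\delta)^2L-1 .$$

This is Eq. (9).

If $\xi=0$, then $\tau_x$ is the vacuum and $\tau_{y_k}\ge(1+y_k)^{-1}|0\rangle\langle0|$. Positivity of $\Lambda$ gives $\sigma\ge2^{-nU_k}\rho$. Hence $2^{-L}\ge2^{-nU_k}(1-\delta)^2$, which is Eq. (10). ∎

For $N=1$, Eqs. (7) and (8) reduce to the point-to-point bounds of Ref. [4]. For larger $N$, one expression of the same size bounds all the keys together.

The proof also works under a weaker secrecy requirement. Suppose that the ONUs are ranked in any fixed order, and each key is secret only from Eve and from the ONUs ranked after its owner. Then $\Pi_i$ acts on $A_i$, $B$ and earlier laboratories, and Lemma 2 holds with the tests applied in that order. The theorem also bounds the distribution of ebits, since measuring them gives keys that satisfy Eq. (2).

We can now evaluate the network capacity for pure loss. Assigning every mode to ONU $N$ achieves $C(\eta_N)=\log[1+\eta_N/(1-\eta_N)]$. Since $\log(1+y)/y$ decreases with $y$, Theorem 1 gives

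$$\boxed{\;C(\eta_N)\le C_{\rm net}\le U_N\le\frac{1-\eta_N}{1-\eta}\,C(\eta_N).\;} \tag{11}$$

Thus $C_{\rm net}/C(\eta_N)\to1$ as $\eta\to0$, uniformly in $N$. For a balanced splitter, $\eta_i=\eta/N$, every TDM schedule achieves the lower bound, and

$$\frac{\eta}{N\ln2}\le C_{\rm net}\le\frac{\eta}{(1-\eta)N\ln2}. \tag{12}$$

At fixed $\eta$ the total rate is of order $1/N$, and the best common rate per ONU is of order $1/N^2$. Frequency or code division performed at the ONUs cannot change this, because both are local operations. With noise, Eq. (7) vanishes for $\xi\ge\eta_N$, so a balanced network produces no key once $N\ge\eta/\xi$.

No bound obtained from bipartite cuts can give Eq. (12). If a set of ONUs with total transmittance $t$ is merged into one party, that party achieves $C(t)\ge t/\ln2$. Every cut therefore permits the rates $R_i=\eta_i/\ln2$, whose sum does not decrease with $N$.

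Table 1 compares the bounds. For 64 ONUs the cut-set bound falls by a factor of 55, and the remaining gap to TDM is a factor of 1.33.

**Table 1.** Total key rate of pure-loss networks in bits per mode, evaluated from Eq. (11). The last column is also the downstream capacity [11].

| Network | Achievable, $C(\eta_N)$ | Theorem 1, $U_N$ | Cut-set bound, $C(\eta)$ |
|---|---|---|---|
| Two ONUs at 6 dB and 8 dB, the losses of Ref. [7] | 0.417 | 0.511 | 0.760 |
| Balanced, $\eta=0.25$, $N=8$ | 0.0458 | 0.0589 | 0.415 |
| Balanced, $\eta=0.25$, $N=64$ | 0.00565 | 0.00749 | 0.415 |

The same argument covers an ODN whose transmittances $\eta_i^{(j)}$ depend on the mode $j$, for example through its wavelength. Choose the comparison noise in mode $j$ to be $\max_i\eta_i^{(j)}$, and let $\eta^{(j)}=\sum_i\eta_i^{(j)}$. Lemma 1 applies mode by mode, and Eq. (10) becomes

$$\sum_{i=1}^N\ell_i\le\sum_{j=1}^n\log\Big(1+\frac{\max_i\eta_i^{(j)}}{1-\eta^{(j)}}\Big)+2\log\frac1{1-\delta}. \tag{13}$$

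In an ideal DWDM each mode couples to a single ONU. Each term is then that ONU's link capacity, and the bound is asymptotically attained. So the replacement of the BS by a DWDM in Ref. [7] gives a gain that no protocol over the BS can reproduce with the same number of modes.

We next consider how the rate can be shared among ONUs with different losses. TDM with optimal links gives the region

$$\sum_iR_i/C(\eta_i)\le1. \tag{14}$$

Theorem 1 leaves room for more, because a weak ONU might transmit at the same time as a strong one at little cost to it. The following protocol does this on the pure-loss network.

Its tool is state merging [20]. Suppose two parties hold systems $X$ and $Y$ of many copies of a finite-dimensional state whose entropies satisfy $S(Y)>S(XY)$. They can transfer $X$ to the holder of $Y$ by LOCC, preserving the joint state with any reference system up to vanishing error. In doing so they gain ebits, decoupled from everything else, at any rate below $S(Y)-S(XY)$. In Ref. [11] all receivers merge their systems into the one sender. Here a single mode is passed along a chain of senders, and each sender removes its own signal from it.

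Let $g(s)=(s+1)\log(s+1)-s\log s$. For photon numbers $\bar n_1,\dots,\bar n_N>0$, set $m_0=0$ and

$$\mu_k=\frac{\bar n_k}{\bar n_k+1},\qquad \gamma_k=1-\sum_{i>k}\mu_i\eta_i,\qquad m_k=\frac1{\gamma_k}\sum_{i\le k}\eta_i\bar n_i,$$

$$r_k=g(\bar n_k)-g(\bar n_k-m_k+m_{k-1})-g(m_{k-1}). \tag{15}$$

**Theorem 2.** *On $\mathcal N_0$, all nonnegative rates with $R_1+\dots+R_k<r_k$ for $k=1,\dots,N$ are achievable, both as ebits and as secret keys.*

*Proof.* In every use, ONU $i$ prepares a two-mode squeezed vacuum with $\bar n_i$ photons per mode. It sends $a_i$ and keeps the partner mode $c_i$. The operator $a_i-\sqrt{\mu_i}\,c_i^\dagger$ annihilates this state. Define

$$b_k=\gamma_k^{-1/2}\Big[\sum_{i\le k}\sqrt{\eta_i}\,a_i+\sum_{i>k}\sqrt{\eta_i}\,\big(a_i-\sqrt{\mu_i}\,c_i^\dagger\big)+\sqrt{1-\eta}\,v\Big].$$

Then $[b_k,b_k^\dagger]=1$ and $b_N=b$. Only the first sum contributes photons, so $\langle b_k^\dagger b_k\rangle=m_k$.

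Put $\theta_k=\mu_k\eta_k/\gamma_k$, so that $\gamma_{k-1}=(1-\theta_k)\gamma_k$. A two-mode squeezer acting on $b_k$ and $c_k$ produces the modes

$$b_{k-1}=\frac{b_k-\sqrt{\theta_k}\,c_k^\dagger}{\sqrt{1-\theta_k}},\qquad f_k=\frac{c_k-\sqrt{\theta_k}\,b_k^\dagger}{\sqrt{1-\theta_k}}. \tag{16}$$

This unitary conserves the photon number difference, so $\langle f_k^\dagger f_k\rangle=\bar n_k-m_k+m_{k-1}$. A mode with mean photon number $s$ has entropy at most $g(s)$, and $c_k$ is thermal. Subadditivity therefore gives

$$S(c_k)-S(c_kb_k)=g(\bar n_k)-S(f_kb_{k-1})\ge r_k>0. \tag{17}$$

The protocol proceeds from $k=N$ down to $k=1$. The current holder of $b_k$, initially the OLT, merges it into ONU $k$. ONU $k$ applies Eq. (16) to each copy and so becomes the holder of $b_{k-1}$. There are $N$ stages, so the total error tends to zero. The result is a chain of ebits

$$\text{OLT}\;\leftrightarrow\;\text{ONU }N\;\leftrightarrow\;\text{ONU }(N-1)\;\leftrightarrow\;\cdots\;\leftrightarrow\;\text{ONU }1,$$

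in which the link leading to ONU $k$ has any rate below $r_k$.

Entanglement swapping along the chain gives ONU $i$ ebits with the OLT at rate $R_i$. The link leading to ONU $k$ is used by exactly the ONUs $i\le k$, so $\sum_{i\le k}R_i<r_k$ suffices. The final ebits are decoupled from Eve and from the other ONUs. Measuring them gives keys that satisfy Eq. (2) with $\varepsilon\to0$.

It remains to make the merged systems finite-dimensional. Truncate each initial squeezed state at $Q$ photons per mode, so that $b_N$ has at most $NQ$ photons. After each squeezer, apply to $b_{k-1}$ the channel that preserves the subspace of at most $Q$ photons and resets its complement to vacuum. As $Q\to\infty$, the single-copy states of $c_kb_k$ converge in trace norm to those above. Their mean photon numbers stay bounded, because the cutoffs do not increase them and the squeezers are fixed. Entropy is continuous on states of bounded mean photon number [21]. Hence Eq. (17) holds up to an arbitrarily small error for a sufficiently large fixed $Q$, after which we let $n\to\infty$. ∎

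For two ONUs, letting $\bar n_2\to\infty$ shows that one can approach

$$R_1=g(\bar n_1)-g(\bar n_1-m_1),\qquad R_2=C(\eta_2)-g(m_1)-R_1, \tag{18}$$

where $m_1=\eta_1\bar n_1/(1-\eta_2)$, provided that $R_2>0$. As $\bar n_1\to0$ we have $g(m_1)/R_1\to1$, and so

$$\frac{R_1}{C(\eta_1)}+\frac{R_2}{C(\eta_2)}=1+R_1\Big[\frac1{C(\eta_1)}-\frac{2+o(1)}{C(\eta_2)}\Big].$$

TDM is therefore strictly suboptimal whenever $C(\eta_2)>2C(\eta_1)$.

The gain can be large. Take $\eta_2=0.25$. For $\eta_1=0.025$ and $\bar n_1=0.3$, Eq. (18) gives the weak and strong ONUs 58% and 75% of their respective link capacities at the same time. For $\eta_1=0.0025$ and $\bar n_1=1.5$ it gives them 102% and 88%. Under TDM the two percentages sum to at most 100%.

The regions in Theorems 1 and 2 have the same shape, and they meet when the losses are widely separated.

**Corollary.** *Fix $N$ and $\eta_0<1$. Consider a sequence of pure-loss networks with $\eta\le\eta_0$ and*

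$$\frac{\eta_{k-1}\log(1/\eta_{k-1})}{\eta_k}\to0\qquad(k=2,\dots,N).$$

*The capacity region is contained in $\{R\ge0:\sum_{i\le k}R_i\le U_k\text{ for all }k\}$ and contains $1-o(1)$ times this set. In particular, the rates $R_k=(1-o(1))U_k$ are simultaneously achievable.*

*Proof.* The outer bound is Theorem 1. For the inner bound, take all $\bar n_k=M$ and put $\mu=M/(M+1)$. The definitions give $m_k-m_{k-1}=\theta_k(M+1-m_{k-1})$.

Since $\eta_{k-1}\le1/2$, the hypothesis implies $\eta_{k-1}/\eta_k\to0$. At fixed $M$ we thus have $m_{k-1}=O(\eta_{k-1})\to0$ and $g(m_{k-1})=o(\eta_k)$. Integrating $g'(s)\ge1/[(1+s)\ln2]$ in Eq. (15) yields

$$r_k\ge C\Big(\theta_k\Big[1-\frac{m_{k-1}}{M+1}\Big]\Big)-o(\eta_k).$$

Write $U_k=C(u_k)$, where $u_k=\eta_k/(1-\eta+\eta_k)$ lies in $[\eta_k,\eta_0]$. Because

$$\gamma_k=(1-\eta+\eta_k)+\sum_{i<k}\eta_i+(1-\mu)\sum_{i>k}\eta_i,$$

we obtain

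$$\liminf\frac{\theta_k}{u_k}\ge\kappa_M:=\frac{\mu}{1+(1-\mu)/(1-\eta_0)}.$$

For $0\le\kappa\le1$ and $u\le\eta_0$, convexity of $C$ and $C(u)\ge u/\ln2$ give

$$C(u)-C(\kappa u)\le\frac{1-\kappa}{1-\eta_0}\,C(u).$$

Together with $U_k\ge\eta_k/\ln2$, this shows that $\liminf r_k/U_k\ge1-(1-\kappa_M)/(1-\eta_0)$. The right side tends to one as $M\to\infty$, so Theorem 2 gives the inner bound. The last claim follows from $U_{k-1}/U_k\to0$. ∎

Since $U_k\ge C(\eta_k)$, every ONU in this regime asymptotically obtains at least the rate that it would have with the network to itself. This is $N$ times its rate under equal time slots. The total is still dominated by the strongest ONU, as Eq. (11) requires. The corollary also shows that the factor $1/(1-\eta)$ in Eq. (8) cannot be dropped from the bounds on the rate region.

In conclusion, we have determined the total secret key capacity of the pure-loss upstream access network to within the factor $(1-\eta_N)/(1-\eta)$, for any number of users. A balanced splitter reduces it by a factor of order $N$ under every protocol, although the same splitter imposes no such penalty downstream. For ONUs with unequal losses, simultaneous transmission can exceed TDM, and it is asymptotically optimal when the losses are widely separated.

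The exact capacity at a fixed loss remains open. So does the case in which all ONUs trust one another and the keys need only be secret from Eve, which Lemma 2 does not cover. Theorem 2 requires quantum memories and collective operations, and we do not know whether its gain is available with coherent states alone.

**Data availability.** No experiment or simulation was performed. The numerical rates and bounds derived here are evaluations of the formulas in the text.
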